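\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\langle b\rangle}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[3]

\title[Optimal bounds for a fission-death system]{Optimal long-time bounds for the states of an infinite fission-death system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an infinite system of particles in $\R^d$ that split in two and die, spontaneously or by competition. Its evolution is known to preserve sub-Poissonian states, but the known bound on the Ruelle constant grows like $e^{ct}$, $c>0$, whenever fission outweighs mortality. We find the optimal exponent for every fission kernel. It is determined by the singular parts of the convolution powers of the dispersal law. In particular, the Ruelle bound is uniform in time, whatever the mortality, if the kernel has a density. The same holds in the Bolker-Pacala model, with a mild condition on the competition when the mortality is not bounded away from zero. For other singular kernels uniformity can fail. For weak competition we also obtain nontrivial sub-Poissonian stationary states.
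\end{abstract}

\maketitle

\section{Introduction}

\subsection{Posing}

Kozitsky and Tana\'s \cite{KT,KT2} introduced the Markov evolution of locally finite configurations $\gamma\subset\R^d$ with generator
\begin{align}\label{L}
(LF)(\gamma)={}&\sum_{x\in\gamma}\big(m(x)+E^a(x,\gamma\setminus x)\big)\big[F(\gamma\setminus x)-F(\gamma)\big]\\
&+\sum_{x\in\gamma}\int\big[F(\gamma\setminus x\cup\{x+u_1,x+u_2\})-F(\gamma)\big]\,b(du_1,du_2),\notag
\end{align}
where $E^a(x,\xi)=\sum_{y\in\xi}a(x-y)$. Here $m$ is the mortality, $a$ is the competition kernel, and the fission kernel $b$ is a finite measure of mass $\bb$. The choice
\begin{equation}\label{BP}
b(du_1,du_2)=\tfrac12\delta_0(du_1)\,\beta(u_2)du_2+\tfrac12\beta(u_1)du_1\,\delta_0(du_2),\qquad \beta \text{ even},
\end{equation}
gives the Bolker-Pacala model \cite{BP}.

A state $\mu$ is sub-Poissonian if its correlation functions obey the Ruelle bound $k^{(n)}_\mu\le\varkappa^n$. Let $\varkappa(\mu)$ be the least such $\varkappa$. The main theorem of \cite{KT} (Theorem 4.1, with the exponent from Sect.~7.1) provides an evolution $\mu_0\to\mu_t$ of sub-Poissonian states such that
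\begin{equation}\label{old}
\varkappa(\mu_t)\le C(\mu_0,c)\,e^{ct}\qquad\text{for each } c>\bb-m_*,\qquad m_*:=\inf m .
\end{equation}
For short dispersal, $c=\bb-m_*$ is allowed too. Kondratiev and Kozitsky \cite{KK} have the same exponent for \eqref{BP}. The earlier time-uniform bound of Finkelshtein, Kondratiev and Kutoviy \cite{FKK} requires large mortality.

The exponent in \eqref{old} is the growth rate of a population \emph{without} competition. Thus \eqref{old} does not tell whether competition keeps a supercritical population bounded, and it gives no access to stationary states. The natural conjecture is that $\sup_t\varkappa(\mu_t)<\infty$ for all $m\ge0$. We prove this for the kernels of main interest and show that it is false in full generality. Both facts are part of a determination of the optimal exponent.

Related results are known for other models. Finkelshtein and Kondratiev \cite{FK} bound the density in a model with immigration and competition. On a lattice, where there is no structure below the scale of a site, moment bounds were obtained in \cite{BDPP,MOP}. Survival under weak competition was proved by Etheridge \cite{Eth} for diffusion versions of the Bolker-Pacala model, and by Birkner and Depperschmidt \cite{BD} in discrete space and time. Maillard and Penington \cite{MP} proved it for a lattice version with finite-range jumps and exponentially decaying competition. For \eqref{BP} itself, a Poisson measure is stationary if $m=0$ and $a$ is proportional to $\beta$, see \cite{FM,KK}. We know of no earlier construction of nontrivial sub-Poissonian stationary states for general kernels.

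\subsection{The overview}

Let $p(du)=b(du\times\R^d)$ be the dispersal law of one daughter, and let $s_n$ be the mass of the singular part of $p^{*n}$ with respect to Lebesgue measure. Since $s_{n+n'}\le s_ns_{n'}$, we may set
\begin{equation}\label{cstar}
\sigma=\lim_{n\to\infty}s_n^{1/n}=\inf_{n\ge1}s_n^{1/n}\in[0,\bb],\qquad c_*=2\sigma-\bb-m_* .
\end{equation}
Let $a_*$ be a lower bound for $a$ near the origin. Our results, stated in Sect.~\ref{S4}, are the following.
\begin{itemize}
\item[1.] For each $c>c_*$, with $c_+=\max\{c,0\}$,
\[
\varkappa(\mu_t)\le C\big(a_*^{-1}e^{c_+t}+\varkappa(\mu_0)e^{ct}\big).
\]
If $b$ has a density, then $c_*=-\bb-m_*<0$. So $\varkappa(\mu_t)$ is bounded, and its limiting bound does not depend on $\mu_0$.
\item[2.] For \eqref{BP} one has $c_*=-m_*$, and item 1 gives boundedness if $m_*>0$. We prove it also for $m_*=0$ if $a$ is cell-summable (see Sect.~\ref{S21}).
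\item[3.] The value $c_*$ is optimal for \emph{every} $a$, $b$ and $m_*$. There are kernels for which $\varkappa(\mu_t)$ does grow exponentially.
\item[4.] If $\sup m<\bb$ and $a$ is weak and cell-summable, the population can persist with a density of order $1/a_*$. In the bounded cases this yields a nontrivial sub-Poissonian stationary state. No moment or decay rate is required of $a$ or $b$.
\end{itemize}

The proof of \eqref{old} discards the negative term which couples $k^{(n)}$ to $k^{(n+1)}$. That term has no useful pointwise bound, but it becomes a strong damping once a variable is integrated over a small cell. The use of cells and of a quadratic lower bound goes back to Ruelle \cite{Ru}, and the damping is akin to that in \cite{BDPP,FK}. Our main point is to treat integrated and pointwise variables together. Going back along a line of descent, a pointwise variable turns into an integrated one as soon as the accumulated displacement has a density. The remaining lines have mass of order $e^{c_*t}$.

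This is carried out for finite systems in Sect.~\ref{S3} and for infinite ones in Sect.~\ref{S4}. Items 2, 3 and 4 are proved in Sects.~\ref{S5}, \ref{S6} and \ref{S7}.

\section{Preliminaries and the Model}

\subsection{Measures and functions on configuration spaces}\label{S21}

A state is a probability measure $\mu$ on the space $\Gamma$ of locally finite configurations. For a tuple $\ff=(f_1,\dots,f_n)$ of nonnegative functions, write $\ff(\xx)=\prod_lf_l(x_l)$. The correlation functions of $\mu$ are defined by
\[
\langle\ff\rangle:=\int_\Gamma\sum_{\xx}\ff(\xx)\,\mu(d\gamma)=\int\ff(\xx)k_\mu^{(n)}(\xx)\,d\xx ,
\]
where $\xx$ runs over ordered $n$-tuples of distinct particles of $\gamma$. The empty tuple gives $1$. We write $k(\eta)=k^{(n)}(x_1,\dots,x_n)$ for $\eta=\{x_1,\dots,x_n\}$ and set
\[
\varkappa(\mu)=\sup_{n\ge1}\|k^{(n)}_\mu\|_\infty^{1/n},\qquad \mathcal P_{\exp}=\{\mu:\varkappa(\mu)<\infty\}.
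\]
The next fact is \cite[Theorems 6.1, 6.2 and Remark 6.3]{KKu}, in the form used in \cite{KT}.

\begin{proposition}\label{Len}
Let $k^{(n)}$ be symmetric functions with $k^{(0)}=1$ and $|k^{(n)}|\le C^n$. Suppose that $\sum_n\frac1{n!}\int G^{(n)}k^{(n)}d\xx\ge0$ for each finite sequence of bounded, compactly supported, symmetric $G^{(n)}$ such that $\sum_{\eta\subset\gamma,\,|\eta|<\infty}G(\eta)\ge0$ on $\Gamma$. Then $k=k_\mu$ for a unique $\mu\in\mathcal P_{\exp}$.
\end{proposition}

These conditions are also necessary. Hence $\{k_\mu:\varkappa(\mu)\le C\}$ is convex and sequentially compact for the weak-$*$ convergence of all components in $L^\infty$.

The cubes $\Delta_i=i+[0,1)^d$, $i\in\Z^d$, are called \emph{cells}. We write $\chi_i$ for the indicator of $\Delta_i$, and $N_i(\gamma)=|\gamma\cap\Delta_i|$. A function $f\ge0$ is \emph{cell-summable} if $\sum_i\sup_{\Delta_i}f<\infty$. This property does not depend on the unit of length. It holds if $f$ has a bounded, integrable, radially decreasing majorant. Balls are denoted by $B(x,r)$.

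\subsection{The model}

The following is assumed throughout.

\begin{assumption}\label{A}
\begin{itemize}
\item[(i)] $m\ge0$ is measurable and $m^*:=\sup m<\infty$.
\item[(ii)] $a\ge0$ is even, $a^*:=\sup a<\infty$ and $\langle a\rangle:=\int a<\infty$. For some $r>0$ and $a_*\in(0,1]$, one has $a(x)\ge a_*$ if $|x|\le r$.
\item[(iii)] $b$ is a finite nonzero measure, symmetric in $(u_1,u_2)$. Its image under $(u_1,u_2)\mapsto u_1-u_2$ has an even cell-summable density $\beta$.
\end{itemize}
\end{assumption}

This is the setting of \cite{KT}. Cell-summability of $\beta$ is not listed among the assumptions there, but it is used in Appendix A of that paper. Our Appendix shows that it cannot be omitted.

Except in the explicit examples, we choose the unit of length so that $r\ge4\sqrt d$. Set
\[
\beta_j=\sup\{\beta(x-x'):x\in\Delta_j,\ x'\in\Delta_0\}=\beta_{-j},\qquad \hat\beta=\sum_j\beta_j<\infty .
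\]
Given $i_1,\dots,i_n\in\Z^d$, let $n_i$ be the number of $l$ with $i_l=i$, and put $X=\sum_in_i(n_i-1)$. For $x_l\in\Delta_{i_l}$ we have
\begin{equation}\label{pairs}
\sum_{l\ne l'}a(x_l-x_{l'})\ge a_*X,\qquad \sum_{l\ne l'}\beta_{i_l-i_{l'}}\le\sum_{i,j}\beta_{i-j}n_in_j\le\hat\beta(X+n).
\end{equation}

\begin{remark}\label{ex}
If $p$ has a density, then $\sigma=0$. For \eqref{BP}, $s_n=(\bb/2)^n$, so $\sigma=\bb/2$. The value $\sigma=\bb$ also occurs. Take $d=1$ and independent $z_j$, uniform on $\{-1,0,1\}$. Let $b$ be the law of
\[
\Big(\sum_{j\ge1}3^{-j}\one_{\{z_j=1\}},\ \sum_{j\ge1}3^{-j}\one_{\{z_j=-1\}}\Big).
\]
Then $\beta=\one_{[-1/2,1/2]}$. The Fourier transform of $p$ takes the same nonzero value $\prod_{j\ge1}(\frac23+\frac13e^{2\pi \mathrm i3^{-j}})$ at all points $2\pi3^k$, $k\ge0$. So no $p^{*n}$ is absolutely continuous. A convergent infinite convolution of discrete laws is either absolutely continuous or singular \cite{JW}. Hence $s_n=1$ for all $n$, and $c_*=1-m_*$.
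\end{remark}

Let $\pi(\cdot|z)$ be the conditional law of $u_1$, under $b/\bb$, given $u_1-u_2=z$. Put $\Psi(\eta)=\sum_{x\in\eta}[m(x)+\bb+E^a(x,\eta\setminus x)]$. As in \cite{KT}, the correlation functions evolve by $\dot k_t=L^\Delta k_t$, where
\begin{align}\label{LD}
(L^\Delta k)(\eta)={}&-\Psi(\eta)k(\eta)-\int E^a(x,\eta)k(\eta\cup x)\,dx+2\sum_{y\in\eta}\int k\big(\eta\setminus y\cup\{y-u\}\big)p(du)\\
&+\sum_{y\in\eta}\sum_{y'\in\eta\setminus y}\beta(y-y')\int k\big(\eta\setminus\{y,y'\}\cup\{y-u\}\big)\pi(du|y-y').\notag
\end{align}
For fixed $|\eta|$, each term is the adjoint of a bounded operator between $L^1$ spaces, so it is weak-$*$ continuous.

By a \emph{solution} we mean a jointly measurable family with $k_t=k_0+\int_0^tL^\Delta k_s\,ds$ such that, for each $T$, $|k_t^{(n)}|\le C_T^n$ on $[0,T]$. The operator $L^\Delta$ is bounded from the norm $\sup_ne^{-\alpha n}\|k^{(n)}\|_\infty$ to the same norm with any larger $\alpha$. Therefore these are exactly the classical solutions in the scale of spaces used in \cite{KT}.

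\subsection{A comparison principle}

All our upper bounds come from the next lemma. Its last step is the usual Ovsyannikov iteration.

\begin{lemma}\label{comp}
Let $\mathcal U_n$, $n\ge1$, be families of absolutely continuous functions $u$ on $[0,T]$ with $u(0)\le1$. Assume that
\[
S_n(t):=\max\big\{1,\ \sup\{u(s):s\le t,\ u\in\mathcal U_1\cup\dots\cup\mathcal U_n\}\big\}<\infty .
\]
Assume also that each $u\in\mathcal U_n$ satisfies, almost everywhere,
\begin{equation}\label{DR}
\dot u\le-Du+RS_n+R'S_{n+3},\qquad R,R'\ge0,\quad R+R'\le D\le D_n .
\end{equation}
Here $D,R,R'$ may depend on $u$ and $t$, while $D_n$ is a constant. Suppose that either $R'=0$ throughout, or $R'\le Cn$ and $S_n(T)\le C^n$ for some $C$ and all $n$. Then $u\le1$ on $[0,T]$ for all $u$.
\end{lemma}

\begin{proof}
We may take $D_n$ nondecreasing, and we put $C=0$ in the first case. Let $v_n=S_n-1$ and $w=u-1$, where $u\in\mathcal U_j$, $j\le n$. Since $w\le v_n$, \eqref{DR} gives $\dot w\le D_n(v_n-w)+Cnv_{n+3}$. Hence
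\[
w(t)\le g(t):=\int_0^te^{-D_n(t-s)}\big(D_nv_n(s)+Cnv_{n+3}(s)\big)ds .
\]
The function $g$ is nondecreasing because $v_n$ and $v_{n+3}$ are, so $v_n\le g$. Then $\dot g\le Cnv_{n+3}$, and thus $v_n(t)\le Cn\int_0^tv_{n+3}\,ds$. This settles the first case. In the second, $j$ iterations give
\[
v_n(t)\le C^n\binom{n+j-1}{j}(3C^4t)^j .
\]
So all $v_n$ vanish for $t<1/(3C^4)$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\section{Bounds for the States of the Finite System}\label{S3}

\subsection{The statement}

Call a state \emph{finite} if $|\gamma|$ has finite moments of all orders. Started from such a state, \eqref{L} defines a jump process $\gamma_t$ whose size is dominated by a Yule process, cf.\ \cite{FM}. Particles at the same point, if any, count as distinct. The process does not explode, and Dynkin's formula holds for functions bounded by a polynomial in $|\gamma|$. We write $\mu_t$ for its law and $\langle\ff\rangle_t$ for its moments.

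\begin{theorem}\label{fin}
Let $\mu_0$ be finite, and put $C_0=2+2^{d+1}\bb+4^d\hat\beta$.
\begin{itemize}
\item[(a)] Let $t_0\ge0$ be such that $\langle\chi_{i_1},\dots,\chi_{i_n}\rangle_0\le(a_*t_0)^{-n}$ for all $n$ and $i_1,\dots,i_n$. (For $t_0=0$ this is no restriction.) Then
\begin{equation}\label{flat}
\langle\chi_{i_1},\dots,\chi_{i_n}\rangle_t\le a_*^{-n}\Big(C_0+\frac1{t+t_0}\Big)^n,\qquad t>0 .
\end{equation}
\item[(b)] For each $c>c_*$ there is $C$, depending only on $d$, $r$, $b$ and $c+m_*$, such that for $\mu_0\in\mathcal P_{\exp}$
\begin{equation}\label{main}
\varkappa(\mu_t)\le C\big(a_*^{-1}e^{c_+t}+\varkappa(\mu_0)e^{ct}\big),\qquad t\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{The moment inequality and the proof of claim (a)}

For bounded $f,g\ge0$, set
\[
Pf(x)=\int f(x+u)\,p(du),\qquad (f\diamond g)(x)=\int f(x+u_1)g(x+u_2)\,b(du_1,du_2).
\]
Let $\ff^l$ and $\ff^{l,l'}$ denote $\ff$ with the indicated entries removed. A tuple created by a fission contains one or both daughters. Hence Dynkin's formula reads
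\begin{align}\label{dyn}
\frac d{dt}\langle\ff\rangle_t={}&-\E\sum_\xx\ff(\xx)\sum_l\big[m(x_l)+\bb+E^a(x_l,\gamma_t\setminus x_l)\big]\\
&+2\sum_l\langle\ff^l,Pf_l\rangle_t+\sum_{l\ne l'}\langle\ff^{l,l'},f_l\diamond f_{l'}\rangle_t .\notag
\end{align}
This is the weak form of $\dot k=L^\Delta k$.

Suppose now that each $f_l$ vanishes outside a cell $\Delta_{i_l}$. By \eqref{pairs},
\[
\sum_lE^a(x_l,\gamma\setminus x_l)\ge a_*X+a_*\sum_lN_{i_l}(\gamma\setminus\xx).
\]
Let $f_l=\chi_{i_l}$. Fix the other $n-1$ particles of $\xx$, and let $N$ be the number of remaining particles in $\Delta_{i_l}$. The sum of $f_l(x_l)N_{i_l}(\gamma\setminus\xx)$ over $x_l$ equals $N(N-1)$, and
\[
N(N-1)\ge MN-\tfrac14(M+1)^2\qquad\text{for every } M\in\R .
\]
So, for any set $J$ of indices $l$ with $f_l=\chi_{i_l}$,
\begin{align}\label{key}
\frac d{dt}\langle\ff\rangle_t\le{}&-\big[(m_*+\bb)n+a_*X+a_*M|J|\big]\langle\ff\rangle_t+\frac{a_*(M+1)^2}4\sum_{l\in J}\langle\ff^l\rangle_t\\
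&+2\sum_l\langle\ff^l,Pf_l\rangle_t+\sum_{l\ne l'}\langle\ff^{l,l'},f_l\diamond f_{l'}\rangle_t .\notag
\end{align}
The right-hand side contains no moments of order above $n$.

\begin{proof}[Proof of claim (a)]
A deterministic finite configuration satisfies the hypothesis with some $t_0>0$. By conditioning on $\gamma_0$, it is thus enough to treat $t_0>0$.

Each point lies in at most $2^d$ of the sets $\Delta_i-\Delta_j$, $j\in\Z^d$. Hence
\[
\sum_j\sup_{\Delta_j}P\chi_i\le2^d\bb,\qquad \sum_j\sup_{\Delta_j}(\chi_i\diamond\chi_{i'})\le2^d\int_{\Delta_i-\Delta_{i'}}\beta\le4^d\beta_{i-i'} .
\]
Let $\rho_t=a_*^{-1}(C_0+(t+t_0)^{-1})$, and let $\mathcal U_n$ consist of the functions $\rho_t^{-n}\langle\chi_{i_1},\dots,\chi_{i_n}\rangle_t$. Apply \eqref{key} with $|J|=n$ and $M=2\rho_t-1$, and use \eqref{pairs}. We obtain the differential inequality in \eqref{DR} with $R'=0$ and
\[
D=n\Big(\frac{\dot\rho_t}{\rho_t}+a_*(2\rho_t-1)\Big)+a_*X,\qquad R=n\big(a_*\rho_t+2^{d+1}\bb\big)+\frac{4^d\hat\beta}{\rho_t}(X+n).
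\]
Since $\dot\rho_t/\rho_t\ge-(t+t_0)^{-1}$ and $4^d\hat\beta/\rho_t\le a_*\le1$, we have $R\le D$. Lemma \ref{comp} yields \eqref{flat}.
\end{proof}

\subsection{The weights}

A \emph{probe} is a pair $(f,j)$, where $f\ge0$ is a bounded Borel function vanishing outside one cell, and $j\in\{0,\dots,\ell\}$ is its \emph{type}. For type $0$ we require $f$ to be a multiple of some $\chi_i$. A positive type counts the fissions that remain before the smoothed part of $f$ is split off.

\begin{lemma}\label{weights}
Let $\lambda>\sigma$. There exist $\ell\ge1$, $C_1\ge1$ and a function $V$ on probes, positively homogeneous in $f$, with the following properties.
\begin{itemize}
\item[(i)] $C_1^{-1}\|f\|_1\le V(f,j)\le C_1\|f\|_1$ and $V(\chi_i,0)=1$.
\item[(ii)] If $j\ge1$, there are countably many probes $(g_\nu,j_\nu)$ such that $Pf\le\sum_\nu g_\nu$ and $\sum_\nu V(g_\nu,j_\nu)\le\lambda V(f,j)$.
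\end{itemize}
\end{lemma}

\begin{proof}
Choose $\ell$ with $s_\ell<\lambda^\ell$. For $A\ge1$ and $f$ supported in one cell, define
\[
\mathcal N_0(f)=\min_{s\ge0}\big(s+A\|(f-s)_+\|_1\big),\qquad \mathcal N_j(f)=\sum_i\mathcal N_{j-1}(\chi_iPf),
\]
and $V(f,j)=\lambda^{-j}\mathcal N_j(f)$. Then $\bb^j\|f\|_1\le\mathcal N_j(f)\le A\bb^j\|f\|_1$ and $\mathcal N_0(\chi_i)=1$, which gives (i). We claim that, for large $A$,
\begin{equation}\label{cycle}
V(f,\ell)\le A\|f\|_1 .
\end{equation}

Let $\psi$ be the density of the absolutely continuous part of $p^{*\ell}$, set equal to $+\infty$ on a null set carrying the singular part. Put
\[
\Omega=\{(u_1,\dots,u_\ell):\ \max_l|u_l|\le K,\ \psi(u_1+\dots+u_\ell)\le K\}.
\]
As $K\to\infty$, $\tau:=p^{\otimes\ell}(\Omega^c)$ tends to $s_\ell$. Fix $K$ with $\tau<\lambda^\ell$. We have $\mathcal N_\ell(f)=\sum_{\mathbf i}\mathcal N_0(f_{\mathbf i})$, where $f_{\mathbf i}=\chi_{i_\ell}P\cdots\chi_{i_1}Pf$. The value $f_{\mathbf i}(x)$ is the $p^{\otimes\ell}$-integral of $f(x+u_1+\dots+u_\ell)$ times indicators of cells. Write $f_{\mathbf i}=f'_{\mathbf i}+f''_{\mathbf i}$ by splitting this integral over $\Omega$ and $\Omega^c$. Then
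\[
f'_{\mathbf i}\le K\|f\|_1,\qquad \sum_{\mathbf i}\|f''_{\mathbf i}\|_1=\tau\|f\|_1,
\]
and $f'_{\mathbf i}\not\equiv0$ for at most $(2K+3)^{d\ell}$ sequences $\mathbf i$. Taking $s=\sup f'_{\mathbf i}$ in $\mathcal N_0(f_{\mathbf i})$, we get
\[
\mathcal N_\ell(f)\le\big(K(2K+3)^{d\ell}+A\tau\big)\|f\|_1 .
\]
This proves \eqref{cycle} for large $A$.

For $j\ge2$, (ii) holds with the probes $(\chi_iPf,j-1)$. For $j=1$, let $s(i)$ attain the minimum in $\mathcal N_0(\chi_iPf)$. Take the probes $(s(i)\chi_i,0)$ and $((\chi_iPf-s(i))_+,\ell)$. By \eqref{cycle}, their total weight is at most $\mathcal N_1(f)=\lambda V(f,1)$.
\end{proof}

\subsection{The proof of claim (b)}

We first check that each $k_t^{(n)}$ exists and is bounded, locally uniformly in $t$. Let $M_t^{(n)}$ be the finite measure with $\int\ff\,dM^{(n)}_t=\langle\ff\rangle_t$. Formula \eqref{dyn} extends to all bounded functions of $\xx$. Dropping its negative term gives
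\[
M_t^{(n)}\le M_0^{(n)}+\int_0^t\big(\mathsf BM_s^{(n)}+\mathsf AM_s^{(n-1)}\big)ds .
\]
Here $\mathsf B$ is the convolution with a measure of mass $2n\bb$. The positive operator $\mathsf A$ maps a measure with density at most $1$ to one with density at most $n(n-1)\sup\beta$. Iterate the inequality in $M^{(n)}$. The remainder tends to zero in total mass, and the assertion follows by induction on $n$.

Choose $\lambda>\sigma$ and $\delta\in(0,1]$ with $2\lambda+\delta\le c+m_*+\bb$, and apply Lemma \ref{weights}. Set
\[
M=\frac{2C_1\bb+1}{a_*},\qquad C_2=(C_1\bb+1)^2+\frac{C_1^3\hat\beta}\delta,\qquad \rho_t=\frac{C_2}{a_*}e^{c_+t}+C_1\varkappa(\mu_0)e^{ct}.
\]
Let $\mathcal U_n$ consist of the functions
\[
u(t)=\frac{\langle f_1,\dots,f_n\rangle_t}{\rho_t^n\prod_lV(f_l,j_l)},
\]
where $(f_l,j_l)$ are probes with $\|f_l\|_1>0$. Probes with zero integral contribute nothing to the moments. We have $u(0)\le1$, and $S_n<\infty$ by the previous paragraph.

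By homogeneity, we may assume that $f_l=\chi_{i_l}$ whenever $j_l=0$. Let $J$ be the set of these $l$. Divide \eqref{key} by the denominator of $u$. Its positive terms are then bounded by $S_n$ times the following numbers.
\begin{itemize}
\item The term with $\langle\ff^l\rangle$, $l\in J$, gives $a_*(M+1)^2/(4\rho_t)\le1$.
\item The term with $Pf_l$, $l\notin J$, gives $2\lambda$, by Lemma \ref{weights}(ii).
\item The term with $Pf_l$, $l\in J$, gives $2C_1\bb$. To see this, cut $Pf_l$ along the cells into probes of type $\ell$.
\item The term with $f_l\diamond f_{l'}$ gives $C_1^3\beta_{i_l-i_{l'}}/\rho_t$. Here we cut in the same way and use
\[
\|f_l\diamond f_{l'}\|_1=\iint f_l(y)f_{l'}(y')\beta(y-y')\,dy\,dy'\le\beta_{i_l-i_{l'}}\|f_l\|_1\|f_{l'}\|_1 .
\]
By \eqref{pairs}, these numbers add up to at most $a_*\delta(X+n)$.
\end{itemize}
Thus \eqref{DR} holds with $R'=0$ and
\[
D=n\Big(\frac{\dot\rho_t}{\rho_t}+m_*+\bb\Big)+a_*X+a_*M|J|,\qquad R=(2\lambda+\delta)n+a_*X+a_*M|J| .
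\]
Indeed, $R\le D$ because $\dot\rho_t/\rho_t\ge c$. By Lemma \ref{comp}, $\langle\ff\rangle_t\le(C_1\rho_t)^n\prod_l\|f_l\|_1$. Hence $\varkappa(\mu_t)\le C_1\rho_t$, which is \eqref{main}. \qed

\section{Bounds for the States of the Infinite System}\label{S4}

\subsection{The statements}

\begin{theorem}\label{T1}
For each $\mu_0\in\mathcal P_{\exp}$, the equation $\dot k_t=L^\Delta k_t$ has a unique solution with $k_0=k_{\mu_0}$. It consists of the correlation functions of states $\mu_t\in\mathcal P_{\exp}$. These states satisfy \eqref{main} for each $c>c_*$, and \eqref{flat} with $t_0=0$. In particular, if $c_*<0$, then
\[
\sup_{t\ge0}\varkappa(\mu_t)<\infty,\qquad \limsup_{t\to\infty}\varkappa(\mu_t)\le C/a_* ,
\]
with $C$ independent of $\mu_0$. This is the case for every $m\ge0$ if $b$, or only $p$, has a density, and for \eqref{BP} if $m_*>0$.
\end{theorem}

Existence and uniqueness are due to \cite{KT}; the bounds are new. Below, $\mu_t$ always denotes this evolution.

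\begin{theorem}\label{T2}
Let $b$ be as in \eqref{BP}, let $a$ be cell-summable, and let $m\ge0$ be arbitrary. There is $\varkappa_\infty<\infty$ such that, for each $\mu_0\in\mathcal P_{\exp}$, $\varkappa(\mu_t)$ is bounded and $\limsup_{t\to\infty}\varkappa(\mu_t)\le\varkappa_\infty$.
\end{theorem}

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] Let $a$, $b$, $m_*\ge0$ and $\varepsilon>0$ be given. There is a bounded $m$ with $\inf m=m_*$ such that, for each $\varkappa_0>0$, some $\mu_0$ with $\varkappa(\mu_0)=\varkappa_0$ satisfies
\[
\|k_t^{(1)}\|_\infty\ge\tfrac14\varkappa_0e^{(c_*-\varepsilon)t}\qquad\text{for all } t\ge0 .
\]
\item[(b)] There is a model with $m=0$ and $c_*=0$ in which $\varkappa(\mu_t)\to\infty$ for some $\mu_0\in\mathcal P_{\exp}$.
\end{itemize}
\end{theorem}

Letting $\varkappa_0\to\infty$ and then $t\to\infty$ in (a), we see that \eqref{main} cannot be extended to any $c<c_*$, whatever the sign of $c_*$. For the last kernel in Remark \ref{ex} and $m_*<1$, the growth in (a) is exponential. By \eqref{flat}, such growth is invisible in the numbers of particles in cells.

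\begin{theorem}\label{T4}
Let $m^*<\bb$ and $a=\varepsilon a^0$, where $a^0$ is even, cell-summable and at least $1$ on $\{|x|\le r\}$. There are positive $\varepsilon_0,c_0,r_0,T_0$ such that, for each $\varepsilon<\varepsilon_0$, some $\mu_0$ with $\varkappa(\mu_0)\le1/\varepsilon$ satisfies
\begin{equation}\label{low}
\int_{B(x,r_0)}k_t^{(1)}(y)\,dy\ge c_0/\varepsilon\qquad\text{for all } x\in\R^d,\ t\ge T_0 .
\end{equation}
If moreover $c_*<0$, or $b$ is as in \eqref{BP}, then there is $\mu\in\mathcal P_{\exp}$ with $L^\Delta k_\mu=0$ whose density satisfies \eqref{low}.
\end{theorem}

Here $a_*=\varepsilon$. So the order $1/a_*$ of the limiting bound in Theorem \ref{T1} is optimal as well.

\begin{remark}
Two questions are left open. For $c_*=0$, both bounded and unbounded behaviour occur, and we have no criterion covering all kernels. Also, the mortality in Theorem \ref{T3}(a) is irregular, and for constant $m$ and $c_*>0$ the growth may be slower than $e^{c_*t}$.
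\end{remark}

\subsection{The proof of Theorem \ref{T1}}

Restrict $\mu_0$ to the cube $[-N,N)^d$. This gives a finite state whose Ruelle constant is at most $\varkappa(\mu_0)$. Let $k_{t,N}$ be the correlation functions of the resulting process. By Theorem \ref{fin} and \eqref{dyn}, they are solutions. Each component is bounded and Lipschitz in $t$ with values in $L^\infty$, uniformly in $N$, on bounded time intervals. By a diagonal argument, a subsequence converges weakly-$*$ for all $t$ and all components. The limit is a solution with $k_0=k_{\mu_0}$, and it inherits \eqref{flat} and \eqref{main}. By Proposition \ref{Len}, it consists of correlation functions.

Now let $k$ be the difference of two solutions with the same initial value. Put
\[
\rho_0=\hat\beta/a_*,\qquad K=2\bb+1+2\rho_0\langle a\rangle,\qquad \rho_t=\rho_0e^{Kt},\qquad T=K^{-1}\log2 .
\]
For $\delta>0$, consider the functions $u=\pm k_t(\eta)/(\delta\rho_t^n)$, where $|\eta|=n$ and $\eta$ lies outside a suitable null set. By \eqref{LD} and \eqref{pairs}, they satisfy \eqref{DR} on $[0,T]$ with
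\[
D=Kn+\Psi(\eta),\qquad R=2\bb n+a_*(X+n),\qquad R'=2\rho_0\langle a\rangle n .
\]
Lemma \ref{comp} gives $|k_t^{(n)}|\le\delta\rho_t^n$. Since $\delta$ is arbitrary, $k_t=0$ on $[0,T]$, and then for all $t$. \qed

\medskip
By uniqueness, if $\mu_0\in\mathcal P_{\exp}$ is finite, then $\mu_t$ is the law of the jump process.

\section{The Bolker-Pacala Model without Mortality}\label{S5}

Here we prove Theorem \ref{T2}. In the model \eqref{BP} the particles do not move, and a particle at $x$ gives birth at $y$ with rate $\beta(x-y)dy$. The substitute for mortality is that a granddaughter may be born close to $x$ and kill it. We encode this in a weight that depends on the surrounding particles. As in Sect.~\ref{S4}, it suffices to treat finite $\mu_0$, provided the bound depends on $\mu_0$ only through an upper bound $\varkappa_0$ for $\varkappa(\mu_0)$.

\subsection{The weighted moments}

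Let $h=\sqrt d$. Choose $v$ with $q:=\int_{B(v,h)}\beta>0$, and put $A_i=B(i+v,2h)$ and $A_i'=B(i,3h)$. A particle in $\Delta_i$ gives birth in $A_i$ at rate at least $q$. Since $\beta$ is even, a particle in $A_i$ gives birth in $A'_i$ at rate at least $q$. A particle in $A_i'$ kills one in $\Delta_i$ at rate at least $a_*$. Set
\[
\tilde a_j=\sup\{a(z-x):z\in A_j\cup A'_j,\ x\in\Delta_0\},\qquad \tilde a=\sum_j\tilde a_j<\infty,
\]
and
\[
M=\frac{2\hat\beta+2}{a_*},\quad \rho_\infty=a_*(M+1)^2,\quad \delta'=\frac{a_*}{8K},\quad \delta=\frac{q\delta'}{8K},\quad g=\frac{q\delta}2=\frac{q^2a_*}{128K^2}.
\]
Each point lies in at most $\nu=\nu(d)\ge2$ of the balls $A_i,A_i'$. We fix $K$ so large that
\begin{equation}\label{K}
K\ge\max\{q,2(m^*+\tilde a)\},\qquad \nu\delta'\le1,\qquad g\le\hat\beta,\qquad 10(\tilde a\rho_\infty/K)^3\le g/2 .
\end{equation}

Consider tuples $\ff$ of bounded functions $f_l\ge0$, supported in $\Delta_{i_l}$, with $\|f_l\|_1=1$. Each entry is labelled \emph{flat} or \emph{rough}, and flat entries must equal $\chi_{i_l}$. Let $n^{\rm f}$ and $n^{\rm r}$ be their numbers, and let $I$ be the set of the $i_l$ with $f_l$ rough. Let $\iota_i(\xi)$ and $\iota_i'(\xi)$ be the indicators that $\xi$ meets $A_i$ and $A_i'$, respectively. Define
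\[
W(\xi)=\exp\Big(-\sum_{i\in I}\big(\delta\iota_i(\xi)+\delta'\iota'_i(\xi)\big)\Big),\qquad 
u(t)=\rho_t^{-n^{\rm f}}\zeta_t^{-n^{\rm r}}\,\E\sum_\xx\ff(\xx)W(\gamma_t\setminus\xx),
\]
where $\rho_t=\rho_\infty+\varkappa_0e^{-t}$ and
\begin{equation}\label{zeta}
\dot\zeta_t=\big(10(\tilde a\rho_t/K)^3-g\big)\zeta_t+2\hat\beta\rho_t,\qquad \zeta_0=\rho_0 .
\end{equation}
By \eqref{K}, $\zeta_t\ge\rho_\infty\ge1$, $\zeta_t$ is bounded, and $\limsup\zeta_t\le4\hat\beta\rho_\infty/g$.

The weight $W$ decreases when $\xi$ or $I$ is enlarged. Moreover,
\begin{equation}\label{W}
e^{-n}\le W\le1,\qquad W(\xi)\le eW(\xi\cup z).
\end{equation}
Let $\mathcal U_n$ consist of the functions $u$ built from $n$-tuples. Then $u(0)\le1$, and $S_n(T)\le C^n$ by Theorem \ref{fin}(b).

\subsection{The proof of Theorem \ref{T2}}

We apply Dynkin's formula, writing $\xi=\gamma_t\setminus\xx$. There are three kinds of terms: births of a member of $\xx$, deaths of a member of $\xx$, and changes of $W$ due to births and deaths in $\xi$. The total death rate of the members of $\xx$ is at least
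\begin{equation}\label{deaths}
a_*X+a_*\sum_{l\text{ flat}}N_{i_l}(\xi)+a_*\sum_{i\in I}\iota_i'(\xi).
\end{equation}
We estimate the contributions to $\dot u$ in turn.

\emph{Births in $\xx$.} The birth of $x_l$ gives the term
\[
\E\sum_{\xx'}\ff^l(\xx')W(\gamma_t\setminus\xx')\sum_{z\in\gamma_t}(\beta*f_l)(z),\qquad\text{where}\quad \beta*f_l\le\sum_j\beta_{i_l-j}\chi_j .
\]
If $z\notin\xx'$, we regard $z$ as a new flat entry and use the monotonicity of $W$. The contribution is then at most $S_n(\hat\beta\rho_t+\sum_j\beta_{i_l-j}n_j)$, divided by $\rho_t$ if $f_l$ is flat and by $\zeta_t$ if it is rough. Now $n_j\le1+(n_j-1)_+$ and
\[
\sum_{i,j}\beta_{i-j}n_i(n_j-1)_+\le\hat\beta\sum_j\big[(n_j-1)_++(n_j-1)_+^2\big]=\hat\beta X .
\]
Since $\hat\beta/\rho_\infty\le a_*/2$, all births in $\xx$ contribute at most
\begin{equation}\label{b1}
\big(2\hat\beta n^{\rm f}+2\hat\beta n^{\rm r}\rho_t/\zeta_t+a_*X/2\big)S_n .
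\end{equation}

\emph{The second term of \eqref{deaths}.} Let $f_l$ be flat. Fix the other particles $\xx'$, and put $\xi'=\gamma_t\setminus\xx'$ and $N=N_{i_l}(\xi')$. By \eqref{W}, $\Sigma:=\sum_{z\in\xi'\cap\Delta_{i_l}}W(\xi'\setminus z)\le eNW(\xi')$. Hence
\[
(N-1)\Sigma\ge M\Sigma-e(M+1-N)_+NW(\xi')\ge M\Sigma-(M+1)^2W(\xi').
\]
Since $\rho_t\ge a_*(M+1)^2$, the total contribution is at most
\begin{equation}\label{b2}
n^{\rm f}(-a_*Mu+S_n).
\end{equation}

\emph{Changes of $W$ and the third term of \eqref{deaths}.} Put $Q_i=\sum_j\tilde a_{i-j}N_j(\xi)$. A particle in $A_i\cup A'_i$ dies at rate at most $m^*+\sum_j\tilde a_{i-j}n_j+Q_i$. This is at most $K+Y_i$, where
\[
Y_i=\sum_j\tilde a_{i-j}(n_j-1)_++4K^{-2}Q_i^3,
\]
because $Q_i\le K/2+4K^{-2}Q_i^3$. One jump changes $\log W$ by at most $1$. For $s\in[0,1]$ we have $e^s-1\le2s$ and $e^{-s}-1\le-s/2$. An indicator can drop to zero only when the last particle in its ball dies. So the terms in question are at most $\E\sum_\xx\ff(\xx)W(\xi)\sum_{i\in I}G_i$, where
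\[
G_i=2(\delta\iota_i+\delta'\iota'_i)(K+Y_i)-\frac q2\big[\delta(1-\iota_i)+\delta'\iota_i(1-\iota'_i)\big]-a_*\iota_i' .
\]
Omit $Y_i$ for a moment. The rest is at most $-a_*/2$ if $\iota'_i=1$. It equals $-q\delta'/4$ if $(\iota_i,\iota_i')=(1,0)$, and $-g$ if $\iota_i=\iota'_i=0$. Thus $G_i\le-g+4\delta'Y_i$ in all cases. Next,
\[
n^{\rm r}-|I|\le\sum_j(n_j-1)_+\le X,\qquad g\le a_*/4,\qquad 4\delta'\tilde a\le a_*/4 .
\]
Therefore
\[
\sum_{i\in I}G_i\le-gn^{\rm r}+\frac{a_*}2X+\frac2{K^3}\sum_{i\in I}Q_i^3 .
\]
Expand $Q_i^3$ into sums over one, two and three distinct particles of $\xi$, and regard these as new flat entries. By the monotonicity of $W$, $Q_i^3$ contributes at most $\tilde a^3(\rho_t^3+3\rho_t^2+\rho_t)S_{n+3}$. So this group contributes at most
\begin{equation}\label{b3}
\big(-gn^{\rm r}+a_*X/2\big)u+10(\tilde a\rho_t/K)^3n^{\rm r}S_{n+3}.
\end{equation}

Add \eqref{b1}--\eqref{b3}, the term $-a_*Xu$ from \eqref{deaths}, and the derivative of the normalization. We obtain \eqref{DR} with
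\begin{gather*}
D=n^{\rm f}\big(\dot\rho_t/\rho_t+a_*M\big)+n^{\rm r}\big(\dot\zeta_t/\zeta_t+g\big)+a_*X/2,\\
R=n^{\rm f}(2\hat\beta+1)+2\hat\beta n^{\rm r}\rho_t/\zeta_t+a_*X/2,\qquad R'=10(\tilde a\rho_t/K)^3n^{\rm r}.
\end{gather*}
Indeed, $R+R'\le D$ by \eqref{zeta} and $\dot\rho_t/\rho_t\ge-1$. Lemma \ref{comp} gives $u\le1$. Taking all entries rough and using \eqref{W}, we get $\varkappa(\mu_t)\le e\zeta_t$. The theorem follows with $\varkappa_\infty=4e\hat\beta\rho_\infty/g$. \qed

\section{The Optimality of the Exponent}\label{S6}

\subsection{The proof of Theorem \ref{T3}(a)}

We make the mortality small on a thin set that carries the singular lines of descent. It is large elsewhere, where the siblings of these lines land.

Let $Z\ni0$ be a Borel null set carrying the singular parts of all $p^{*n}$. Denote the coordinates of $b^{\otimes n}$ by $(u_l,u'_l)$, and put $U_l=u_1+\dots+u_l$, $U_0=0$. The law of $U_l$ restricted to $Z^c$ is absolutely continuous. So $b^{\otimes n}(U_l\notin Z,\ U_n\in Z)=0$ for $l\le n$, and hence
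\[
b^{\otimes n}(U_l\in Z\text{ for all }l\le n)=s_n\ge\sigma^n .
\]
For $j\ge1$, choose $n(j)$ with $\sum_{n\le n(j)}s^n/n!\ge e^s/2$ for $0\le s\le2\sigma j$. If $\sigma=0$, take $n(j)=0$ and read $\sigma^0=1$. By inner regularity, there are a compact set $Z_j\subset Z$ containing $0$ and a number $r_j$ such that
\[
b^{\otimes n}(U_l\in Z_j,\ |u'_l|\le r_j\text{ for all }l\le n)\ge\tfrac34\sigma^n,\qquad n\le n(j).
\]
Put $O_j=B(x_j,\delta_j)-Z_j$. Since $Z_j$ is compact and null, we can take $\delta_j>0$ so small that the volume of $O_j$ satisfies
\[
|O_j|\le2^{-j},\qquad n\bb^{n-1}|O_j|\sup\beta\le\tfrac14\sigma^n\quad\text{for } n\le n(j).
\]
Choose the $x_j$ so that the closed $r_j$-neighbourhoods of the $O_j$ are disjoint. Let $m=m_*$ on $O=\bigcup_jO_j$ and $m=m_*+H$ elsewhere, with $H$ large.

Given $\varkappa_0$, choose $j_0$ so that $O'=\bigcup_{j\ge j_0}O_j$ has volume at most $1/\varkappa_0$. Let $\mu_0$ be the state with at most one particle and with $k^{(1)}_0=\varkappa_0\one_{O'}$.

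Fix $t$, $j\ge\max\{j_0,t\}$ and $x\in B(x_j,\delta_j)$. Consider a line of descent that ends at $x$ after $n\le n(j)$ fissions, numbered backwards in time. Its positions are $x-U_l$, $0\le l\le n$. The sibling born in the $l$-th fission is at
\[
x-U_l+u'_l=x-U_{l-1}-(u_l-u_l').
\]
As $u_l-u'_l$ has density $\beta$, this point lies in $O_j$ on a set of $b^{\otimes n}$-measure at most $\bb^{n-1}|O_j|\sup\beta$. Hence, on a set of measure at least $\sigma^n/2$, the line stays in $O_j$ and all its siblings lie outside $O$.

Realize the process with independent exponential clocks for fission, for spontaneous death, and for the killing of each particle by each other particle. Condition on the fission times and displacements of such a line. The death clock of a sibling rings before that sibling splits or kills a member of the line with probability at least $\theta=H/(H+\bb+a^*)$. These events are independent for different siblings. If they all occur and the line has no spontaneous death, then the line is alive at time $t$.

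There are $2^n$ lines with $n$ fissions. Summing over them, we get, for almost all $x\in B(x_j,\delta_j)$,
\[
k^{(1)}_t(x)\ge\varkappa_0e^{-(m_*+\bb)t}\sum_{n\le n(j)}\frac{(2\theta t)^n}{n!}\,\frac{\sigma^n}2\ge\frac{\varkappa_0}4e^{(2\theta\sigma-\bb-m_*)t}.
\]
It remains to take $H$ so large that $2(1-\theta)\sigma\le\varepsilon$. \qed

\subsection{The proof of Theorem \ref{T3}(b)}

Let $d=2$, $m=0$ and $a=\one_{\{|x|\le1/4\}}$. Let $B_j$ be the disc of radius $10^{-j}$ centred at $(1,j)$, and put $\varphi=\sum_{j\ge1}j^{-2}\one_{B_j}$. Define $b$ by \eqref{BP} with the non-even function $\varphi$ in place of $\beta$. Assumption \ref{A} holds, and $c_*=0$.

Start with one particle at a point $x$, uniform in $[0,1]^2$. Its daughters lie in the discs $x+B_j$. All later generations have first coordinate at least $x^1+1.8$. Hence the founder never dies, and a daughter can be killed only by another daughter in the same disc. So a disc, once occupied, remains occupied. It follows that
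\[
|B_j|\,\|k^{(2)}_t\|_\infty\ge\int_{[0,1]^2}\int_{x+B_j}k^{(2)}_t(x,y)\,dy\,dx\ge1-\exp(-tj^{-2}|B_j|).
\]
Thus $\liminf_{t\to\infty}\|k_t^{(2)}\|_\infty\ge1/|B_j|$ for every $j$. \qed

\medskip
In particular, the evenness of the dispersal kernel cannot be omitted from Theorem \ref{T2}.

\section{The Stationary States}\label{S7}

We prove Theorem \ref{T4} by comparison with oriented percolation, cf.\ \cite{Du}. From Maillard and Penington \cite{MP} we take the idea of decoupling time layers by a density bound that is uniform in the initial configuration. Here that bound is \eqref{flat}. Its exponential moments also handle the infinite range of $a$.

Let $\varepsilon\le1$. Under $\mu_0$, place $\lfloor1/\varepsilon\rfloor$ independent uniform particles in each cell, so that $\varkappa(\mu_0)\le1/\varepsilon$. We work with the process started from the restriction of $\mu_0$ to a large cube $[-N,N)^d$. Its filtration is $\mathcal F_t$, and $\mathcal F_t$ is trivial for $t<0$. No constant below depends on $N$ or $\varepsilon$.

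\subsection{The competition field}

The support of $p$ spans $\R^d$, since $u_1-u_2$ has a density. Let $p'$ be the restriction of $p$ to $B(0,r_1)$. We fix $r_1$ so large that the support of $p'$ spans $\R^d$ and
\[
8g:=2p'(\R^d)-\bb-m^*>0 .
\]
Set $a_j=\sup\{a^0(x-x'):x\in\Delta_j,\,x'\in\Delta_0\}$, $\hat a=\sum_ja_j$, $K=C_0+1$ and $q=2K\hat a$. Choose $r_2$ with $K\sum_{|j|>r_2}a_j\le g$. Put
\[
Q_i=\varepsilon\sum_ja_{i-j}N_j,\qquad Q'_i=\varepsilon\sum_{j:|i-j|>r_2}a_{i-j}N_j,\qquad Y_i=(Q_i-q)_++(Q_i'-2g)_+ .
\]
Note that $\varepsilon N_i\le Q_i\le q+Y_i$, and that $E^a(x,\gamma\setminus x)\le Q_i$ for $x\in\Delta_i$.

\begin{lemma}\label{field}
Let $\tau=0$ or $\tau\ge1$, let $t\ge\tau$, and let $0<2s\varepsilon\hat a\le1$. For each finite $I\subset\Z^d$,
\[
\E\Big[\exp\Big(s\sum_{i\in I}Y_i(\gamma_t)\Big)\,\Big|\,\mathcal F_{\tau-1}\Big]\le4^{|I|}.
\]
\end{lemma}

\begin{proof}
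Apply Theorem \ref{fin}(a). If $\tau=0$, use $t_0=1$. If $\tau\ge1$, use $t_0=0$ and the Markov property at time $\tau-1$. In both cases the conditional moments in \eqref{flat} are at most $(K/\varepsilon)^n$. For $0\le z_j\le1$, expanding the product over the particles gives
\[
\E\big[e^{\sum_jz_jN_j}\,\big|\,\mathcal F_{\tau-1}\big]\le\exp\Big(\frac K\varepsilon\sum_j(e^{z_j}-1)\Big)\le\exp\Big(\frac{2K}\varepsilon\sum_jz_j\Big).
\]
So for any $I',I''\subset I$, the conditional mean of
\[
\exp\Big(s\sum_{i\in I'}(Q_i-q)+s\sum_{i\in I''}(Q'_i-2g)\Big)
\]
is at most $1$. The variable in the lemma is the largest of these $4^{|I|}$ variables.
\end{proof}

\subsection{The test function}

The function $J(\xi)=\int(e^{-\xi\cdot u}-1+\xi\cdot u)\,p'(du)$ is convex and nonnegative, and it vanishes only at $0$. Hence there is $\lambda>0$ such that $2J(\xi)\ge q+2g$ for $|\xi|\ge\lambda/2$. Fix a vector $\omega$ of length $g/\lambda$. Put $v=2\int u\,p'(du)$ and
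\[
\mathcal A_\pm f=-(v\pm\omega)\cdot\nabla f+2\int f(\cdot+u)\,p'(du)-(\bb+m^*)f .
\]
Let $w(x)=\lambda(\sqrt{\ell^2+|x|^2}-\ell)$. Then $|\nabla w|\le\lambda$, the Hessian of $w$ has norm at most $\lambda/\ell$, and $|\nabla w(x)|\ge\lambda/2$ for $|x|\ge\ell$. We fix $\ell$ so large that, for all $x$,
\[
2\int e^{w(x)-w(x+u)}p'(du)\ge2\int e^{-\nabla w(x)\cdot u}p'(du)-g .
\]
Then $\mathcal A_\pm e^{-w}\ge(6g+2J(\nabla w))e^{-w}$.

Let $4\kappa$ be the minimum of $e^{-w}$ on the ball $\{|x|\le\ell+r_2+\sqrt d\}$, and put $\phi=(e^{-w}-\kappa)_+$. Then $0\le\phi\le1$, $\phi\ge3\kappa$ on that ball, and $\phi$ is supported in some $B(0,r_0)$. We set $\nabla\phi=0$ where $\phi=0$; there $\mathcal A_\pm\phi\ge0$. Where $\phi>0$, we have $\mathcal A_\pm\phi\ge\mathcal A_\pm e^{-w}-8g\kappa$. Therefore
\begin{equation}\label{sub}
\mathcal A_\pm\phi\ge4g\phi\quad\text{on }\{|x|<\ell\},\qquad \mathcal A_\pm\phi\ge(q+8g)\phi\quad\text{on }\{|x|\ge\ell\}.
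\end{equation}

\subsection{The block estimate}

Put
\[
T_0=\max\{1,g^{-1}\log2\},\qquad K'=\frac2\kappa+\frac{e^{2gT_0}\sup a^0}{\kappa g},\qquad \theta=K'\varepsilon .
\]
Take $T\in[T_0,2T_0]$ and $x_0\in\R^d$. The \emph{sites} are the pairs $(z,j)\in\Z^2$ with $j\ge0$ and $z+j$ even. The site $(z,j)$ has position $x_{z,j}=x_0+T(jv+z\omega)$. It is \emph{occupied} if
\[
\theta\sum_{x\in\gamma_{jT}}\phi(x-x_{z,j})\ge2 .
\]
The \emph{edges} of layer $j$ lead from $(z,j)$ to $(z\pm1,j+1)$. For such an edge $\ee$ and $t\in[jT,(j+1)T]$, put
\[
y_\ee(t)=x_{z,j}+(t-jT)(v\pm\omega),\qquad Z_\ee(t)=\theta e^{-g(t-jT)}\sum_{x\in\gamma_t}\phi(x-y_\ee(t)).
\]
The edge is \emph{closed} if $Z_\ee(jT)\ge2$ and $Z_\ee((j+1)T)\le1$, and \emph{open} otherwise. Since $e^{gT}\ge2$, an open edge from an occupied site leads to an occupied site.

\begin{lemma}\label{block}
For each $\delta>0$ there is $\varepsilon_0>0$, independent of $T$, $x_0$ and $N$, with the following property. If $\varepsilon<\varepsilon_0$, then any $n$ given edges of layer $j$ are all closed with conditional probability at most $\delta^n$, given $\mathcal F_{jT-1}$.
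\end{lemma}

\begin{proof}
Let $I_\ee$ index the cells that meet $B(y_\ee(t),r_0+r_1)$ for some $t$ in the layer. There is a constant $C_3$ such that $|I_\ee|\le C_3$ and each $i$ belongs to at most $C_3$ of the sets $I_\ee$ in one layer. Let $I$ be the union of the $I_\ee$ over the given edges.

Take a smooth nondecreasing function $H$ with $H=0$ on $[0,1]$ and $H=1$ on $[2,\infty)$. For a large $h$, to be fixed below, put
\[
F(t)=\exp\Big(-h\sum_\ee H(Z_\ee(t))\Big).
\]
We write $C_h$ for constants that may depend on $h$.

Since $F$ decreases when particles are added, $LF$ can only increase if we delete the daughters displaced by $r_1$ or more. After this deletion, a death or a fission in $\Delta_i$ changes $Z_\ee$ by an amount $\partial_\ee$ with $|\partial_\ee|\le2\theta$, and $\partial_\ee=0$ unless $i\in I_\ee$. Assume that $2\theta\le1$. By Taylor's formula, the relative change of $F$ is at most
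\begin{equation}\label{taylor}
-h\sum_\ee H'(Z_\ee)\partial_\ee+C_h\sum_\ee\partial_\ee^2\,\one_{\{Z_\ee\le3\}} .
\end{equation}
Only edges with $Z_\ee\le3$ contribute to \eqref{taylor}. Consider such an edge.

The drift of $Z_\ee$, that is, its time derivative plus the sum of the $\partial_\ee$ weighted by the jump rates, is at least
\begin{equation}\label{drift}
\theta e^{-g(t-jT)}\sum_{x\in\gamma_t}\Big[(\mathcal A_\pm\phi)(x-y_\ee)-\big(g+E^a(x,\gamma_t\setminus x)\big)\phi(x-y_\ee)\Big].
\end{equation}
There are at most $e^{2gT_0}/(\kappa\theta)$ particles within distance $\ell+r_2+\sqrt d$ of $y_\ee$. By the choice of $K'$, this gives $E^a(x,\gamma_t\setminus x)\le g+Q_i'$ for $x\in\Delta_i$ with $|x-y_\ee|<\ell$. For the other $x\in\Delta_i$ we use $E^a\le Q_i$. In both cases, \eqref{sub} shows that the bracket in \eqref{drift} is at least $-Y_i\phi(x-y_\ee)$. So the drift is at least $-3\sum_{i\in I_\ee}Y_i$.

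The sum of the $\partial_\ee^2$ weighted by the rates of deaths and fissions is at most
\[
3\theta\Big(m^*+\max_{i\in I_\ee}Q_i\Big)+4\theta^2\bb\sum_{i\in I_\ee}N_i\le C\varepsilon\sum_{i\in I_\ee}(1+Y_i).
\]
Hence, if $\varepsilon$ is small enough depending on $h$,
\[
\Big(\frac{\partial}{\partial t}+L\Big)F\le\Theta F,\qquad \Theta:=n+C_h\sum_{i\in I}Y_i .
\]
Thus $F(t)\exp(-\int_{jT}^t\Theta\,ds)/F(jT)$ is a supermartingale on the layer.

If all $n$ edges are closed, then $F((j+1)T)/F(jT)=e^{hn}$. Apply the Cauchy-Schwarz inequality to the square root of this ratio. Then use Jensen's inequality in time, and Lemma \ref{field} with $s=TC_h$. For small $\varepsilon$ we get
\[
e^{hn/2}\,\mathbb P(\text{all closed}\mid\mathcal F_{jT-1})\le\E\Big[\exp\int_{jT}^{(j+1)T}\Theta\,ds\,\Big|\,\mathcal F_{jT-1}\Big]^{1/2}\le\big(e^{2T_0}4^{C_3}\big)^{n/2}.
\]
Choose first $h$ with $e^{2T_0-h}4^{C_3}\le\delta^2$, and then $\varepsilon_0$.
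\end{proof}

\subsection{Completing the proof}

Fix $\delta\in(0,1)$ with $\sum_{l\ge4}3^l\delta^{l/4}\le1/2$, and take $\varepsilon_0$ from Lemma \ref{block}. Since $T\ge1$, the states of the edges in layers up to $j-2$ are $\mathcal F_{jT-1}$-measurable. Among any $n$ edges, at least half lie in layers of the same parity. So any $n$ edges are all closed with probability at most $\delta^{n/2}$.

Given $x\in\R^d$ and $t\ge T_0$, choose $T$, $x_0$ and a site $(z,j)$ with $jT=t$ and $x_{z,j}=x$. Suppose that no open oriented path leads from level $0$ to $(z,j)$. Then the sites from which $(z,j)$ can be reached by open paths form a finite set in levels $1,\dots,j$. Its outer boundary is a circuit of the dual lattice passing just above $(z,j)$. There are at most $3^l$ such circuits of length $l\ge4$. Half of the edges crossed by the circuit point into the set, and these edges are closed. Hence the supposition has probability at most $1/2$.

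For large $N$, all sites $(z',0)$ with $|z'-z|\le j$ are occupied, because $3\kappa\theta\lfloor1/\varepsilon\rfloor\ge2$. So $(z,j)$ is occupied with probability at least $1/2$, and
\[
\E\,|\gamma_t\cap B(x,r_0)|\ge1/\theta .
\]
Letting $N\to\infty$ as in Sect.~\ref{S4}, we obtain \eqref{low} with $c_0=1/K'$.

Finally, let $c_*<0$ or let $b$ be as in \eqref{BP}. Then $\sup_t\varkappa(\mu_t)<\infty$ by Theorem \ref{T1} or Theorem \ref{T2}. By Proposition \ref{Len}, the averages $\bar k_t=t^{-1}\int_0^tk_s\,ds$ have a weak-$*$ limit point $k_\mu$ as $t\to\infty$, with $\mu\in\mathcal P_{\exp}$. Since $L^\Delta\bar k_t=(k_t-k_0)/t\to0$ in each component, $L^\Delta k_\mu=0$. The bound \eqref{low} passes to the limit. \qed

\appendix
\section{The role of cell-summability}

Boundedness and integrability of $\beta$ alone do not keep the states sub-Poissonian. Take $d=1$, $m=0$, $a=\one_{[-1/4,1/4]}$ and $b$ as in \eqref{BP}, where $\beta$ is the indicator of
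\[
\bigcup_{j\in\Z\setminus\{0\}}\big(j-2^{-|j|-2},\,j+2^{-|j|-2}\big).
\]
Start with one particle, uniform in $[-1/2,1/2]$. Let $|x_l-l|<2^{-n-3}$ for $0\le l<n$. Then $\beta(x_l-x_{l'})=1$ and $a(x_l-x_{l'})=0$ for $l\ne l'$.

This configuration can be built from $x_0$ in $(n-1)!$ orders. For each order, the product of the birth rates is $(n-1)!$. The ordered birth times fill a set of volume $t^{n-1}/(n-1)!$, and the total jump rate never exceeds $n\bb$. Hence, almost everywhere on this set,
\[
k_t^{(n)}(x_0,\dots,x_{n-1})\ge(n-1)!\,t^{n-1}e^{-n\bb t}.
\]
So the law of $\gamma_t$ is not in $\mathcal P_{\exp}$ for any $t>0$.

\end{document}
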